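\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\renewcommand{\baselinestretch}{1.15}
\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\IS}{{\mathbb S}}
\newcommand{\blow}[2]{#1(\!(#2)\!)}
\newcommand{\multiset}[1]{\{\hspace{-0.25em}\{\hspace{0.1em}#1\hspace{0.1em}\}\hspace{-0.25em}\}}
\newcommand{\rep}[2]{{#1}^{(#2)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\qed}{\nolinebreak\mbox{\hspace{5pt}\rule[-0.85pt]{3.9pt}{8.1pt}}}
\newcommand{\cqed}{\nolinebreak\mbox{\hspace{5pt}\rule[-0.85pt]{2.0pt}{8.1pt}}}
\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\epf}{\qed\medskip}
\newcommand{\bcpf}{\bpf[Proof of Claim.]}
\newcommand{\ecpf}{\cqed\medskip}

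\title{On Tur\'an Densities of Recursive Patterns: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pattern} is a finite rule for building $k$-graphs by blowing up and
recursing inside prescribed parts. Pikhurko proved that, for each minimal
pattern, one can forbid finitely many $k$-graphs so that the extremal
$k$-graphs of every order are exactly the largest ones built by the pattern.

We give a short self-contained proof of this theorem. It needs no removal
lemma, no rigid constructions and no stability argument. The first partition of
an extremal $k$-graph is read off from a random sample of bounded size.
\end{abstract}

\section{Introduction}\label{Intro}

Fix $k\ge2$. For a family $\C F$ of \emph{$k$-graphs} ($k$-uniform hypergraphs),
call a $k$-graph \emph{$\C F$-free} if none of its subgraphs is isomorphic to a
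member of $\C F$, and write $\ex(n,\C F)$ for the largest number of edges in
such a $k$-graph on $n$ vertices. By the averaging argument of Katona, Nemetz,
and Simonovits~\cite{KNS}, the sequence $\ex(n,\C F)/\binom nk$ does not
increase. Its limit $\pi(\C F)$ is the \emph{Tur\'an density} of $\C F$.

All Tur\'an densities of graphs are known~\cite{ErdosSimonovits,ErdosStone},
whereas for $k\ge3$ few have been determined; see the survey by
Keevash~\cite{Keevash}. Pikhurko~\cite{Pikhurko} approached the problem from the
other end: he started with a construction and found a finite family for which it
is extremal. His theorem yields finite families with irrational Tur\'an density
(these were found independently by Baber and Talbot~\cite{BaberTalbot}), and
even with density of arbitrarily large algebraic degree~\cite{LP23}.

To state it we need some definitions from~\cite{Pikhurko}. A \emph{pattern}
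$P=(m,E,R)$ consists of an integer $m\ge1$, a set $E$ of $k$-element multisets
on $[m]:=\{1,\dots,m\}$, and a set $R\subseteq[m]$ of recursive indices. Given a
partition $V=V_1\cup\dots\cup V_m$, with empty parts permitted, the
\emph{profile} of $X\subseteq V$ is the multiset in which each $i$ occurs
$|X\cap V_i|$ times. The \emph{blow-up} $\blow{E}{V_1,\dots,V_m}$ is the
$k$-graph formed by the $k$-subsets of $V$ with profile in~$E$. A $k$-graph on
$V$ is a \emph{$P$-construction} if it has no edges, or if it is the union of a
blow-up $\blow{E}{V_1,\dots,V_m}$ and of one $P$-construction on each $V_i$ with
$i\in R$, where $V_i\ne V$ for all $i\in R$. Write $p_n$ for the largest size of
an $n$-vertex $P$-construction. The \emph{Lagrangian} of $P$ is
\[
 \Lambda_P:=\lim_{n\to\infty}p_n\Big/\binom nk .
\]
Deleting the index $i$, together with all multisets that contain it, gives the
pattern $P-i$. The pattern $P$ is \emph{minimal} if $\Lambda_{P-i}<\Lambda_P$
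for all $i\in[m]$.

Following Liu and Pikhurko~\cite{LP25}, we adopt the convention that an index
$i$ is not in $R$ if $E$ contains the multiset of $k$ copies of $i$. This
convention is tacit in~\cite{Pikhurko}, and it excludes only patterns for which
the theorem below is trivial or false.\footnote{Suppose that $P$ violates the
convention. If $m=1$, then no $P$-construction has an edge and we can forbid a
single edge. If $m\ge2$, then $\Lambda_P=1$, so by monotonicity the identity
$\ex(n,\C F)=p_n$ can hold for all $n$ only if $p_n=\binom nk$ for all $n$, in
which case $\C F=\emptyset$ works. The remaining case does occur: for $m=2$,
$R=\{1\}$ and $E=\{\multiset{1,\dots,1}\}$ we have $p_n=\binom{n-1}k$.}

\begin{theorem}[Pikhurko~{\cite[Theorem~3]{Pikhurko}}]\label{th:main}
Let $P$ be a minimal pattern. Then some finite family $\C F$ of $k$-graphs has
the following two properties for every $n\ge1$: we have $\ex(n,\C F)=p_n$, and
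each $\C F$-free $k$-graph on $[n]$ with $p_n$ edges is a $P$-construction.
\end{theorem}

Any pattern with positive Lagrangian can be made minimal by deleting indices
without changing the Lagrangian. This gives the following consequence.

\begin{corollary}[{\cite[Corollary~4]{Pikhurko}}]\label{cr:main}
The Lagrangian of any pattern is the Tur\'an density of a finite family.\qed
\end{corollary}

The proof in~\cite{Pikhurko} has three substantial components. The Strong
Removal Lemma of R\"odl and Schacht~\cite{RS} shows that an extremal $k$-graph
is close to a $P$-construction. Large optimal $P$-constructions are shown to be
rigid, that is, to have an essentially unique first partition. Finally, a
stability argument compares wrong edges with missing ones and concludes that
there are none of either kind. Liu and Pikhurko~\cite{LP25} built on this proof
to treat mixtures of several patterns.

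Here we prove Theorem~\ref{th:main} without any of these three components.
We view the first partition of a $P$-construction as a vertex colouring, and
show that a $k$-graph of nearly extremal minimum degree has a non-constant
colouring as soon as its small subgraphs do (Lemma~\ref{lm:key}). Apart from the
monotonicity of $\ex(n,\C F)/\binom nk$, the only result that we quote is the
bounded differences inequality.

Lemma~\ref{lm:key} is a statement in the spirit of the
Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}. General methods for proving such
statements for hypergraphs are due to Liu, Mubayi, and Reiher~\cite{LMR} and to
Hou, Liu, and Zhao~\cite{HLZ}. The latter paper also shows that, for minimal
patterns with $R=\emptyset$, large minimum degree makes the colouring unique up
to symmetry; we need only the much weaker Lemma~\ref{lm:force}. The idea of
trying all colourings of a small set that constrains the other vertices goes
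back to Edwards~\cite{Edwards} and to Goldreich, Goldwasser, and
Ron~\cite{GGR}. Taking a union of bounded obstructions, one for each choice of a
seed, is also used by Li and Liu~\cite[Lemma~2.3]{LiLiu}, who credit it to Li,
Liu, and Liu. Our Lemmas~\ref{lm:basic} and~\ref{lm:degree} are versions of the
easy lemmas in~\cite[Section~3.1]{Pikhurko}, Lemma~\ref{lm:gap} reuses ideas
from~\cite[Lemmas~14 and~16]{Pikhurko}, and the closing induction is also taken
from that paper. All of them are proved here in full.

Section~\ref{notation} sets up the notation and defines the forbidden family.
Theorem~\ref{th:main} is proved in Section~\ref{proof}. In
Section~\ref{conclusion} we bound the order of the forbidden $k$-graphs and
discuss mixtures of patterns.

\section{Notation}\label{notation}

Multisets are written in double braces, and $\rep ir$ stands for $r$ copies of
$i$. Let $\IS_m$ be the set of vectors $\B x\in\mathbb R^m$ with non-negative
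entries that sum to~$1$.

\subsection{Hypergraphs}

A $k$-graph $G$ has vertex set $V(G)$, order $v(G)$ and $|G|$ edges. Its
subgraph induced by $U$ is $G[U]$. A \emph{homomorphism} from $H$ to $G$ is a map
$V(H)\to V(G)$ that sends each edge of $H$ onto an edge of $G$.

For $v\in V(G)$ and non-empty $U\subseteq V(G)$, let $d(v,U)$ be the probability
that $v$ and $k-1$ independent uniform vertices of $U$ form an edge of $G$ (in
particular, that all $k$ vertices are distinct). The average of $d(u,U)$ over
$u\in U$ is $k!\,|G[U]|/|U|^k$.

\subsection{Pattern Specific Definitions}

Let $P=(m,E,R)$ be a pattern and put $\Lambda:=\Lambda_P$. Suppose that some
vertices have been given colours from $[m]$. A $k$-set of coloured vertices is
\emph{allowed} if its multiset of colours belongs to $E$, or if it is
monochromatic with colour in $R$. A \emph{colouring} of a $k$-graph $G$ is a map
$V(G)\to[m]$ under which every edge is allowed. Our forbidden family is
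\[
 \C F_M:=\{F: v(F)\le M,\ |F|\ge1,\ \mbox{$F$ has no non-constant colouring}\}
\]
for a suitable $M$. It is finite up to isomorphism.

For a set $A$ of $r$-element multisets on $[m]$, define
\[
 \lambda_A(\B x):=r!\sum_{D\in A}\ \prod_{i=1}^m\frac{x_i^{D(i)}}{D(i)!},
\]
where $D(i)$ is the multiplicity of $i$ in $D$. For $\B x\in\IS_m$ this is the
probability that $r$ independent colours with distribution $\B x$ form a member
of $A$. The \emph{link} $E_i$ is the set of $(k-1)$-element multisets that become
members of $E$ when one copy of $i$ is added. Then
$\partial\lambda_E/\partial x_i=k\lambda_{E_i}$. Finally, put
\[
 \sigma(\B x):=\sum_{i\in R}x_i^k\qquad\mbox{and}\qquad
 f(\B x):=\lambda_E(\B x)+\Lambda\,\sigma(\B x).
\]

\subsection{An Example}

Take $P=(2,\{\multiset{1,2,2}\},\{1\})$, which has $\Lambda=2\sqrt3-3$
(see~\cite[Section~2.3]{Pikhurko}). A triple is allowed exactly when it has zero
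or two vertices of colour~$2$. So a $3$-graph with at least one edge and at most
$M$ vertices lies in $\C F_M$ if and only if no non-empty set of vertices meets
every edge in an even number of vertices.

\section{Proof of Theorem~\ref{th:main}}\label{proof}

The main task is to find a non-constant colouring of a large maximum
$\C F_M$-free $k$-graph $G$; induction then does the rest. Minimality of $P$
implies that a vertex of large degree into a dense, non-constantly coloured set
has at most one available colour (Lemma~\ref{lm:force}). Hence a colouring of a
bounded random sample determines the colours of almost all vertices, and these
determine the colours of all others. Each of these deductions involves boundedly
many vertices. So if no colouring of the sample extended to $G$, then a subgraph
of bounded order would already show this.

\subsection{Basic Properties of Patterns}

If $E=\emptyset$, then the theorem holds with $\C F$ consisting of a single edge.
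Suppose that $E$ contains some $\multiset{\rep ik}$, or some
$\multiset{\rep i{k-1},j}$ with $i\in R$ and $j\ne i$. Then all complete
$k$-graphs are $P$-constructions: in the first case take $V_i=V$, and in the
second put one vertex into $V_j$, the others into $V_i$, and recurse. So
$\C F=\emptyset$ works.

From now on we assume that $E$ is non-empty and has no multiset of these two
kinds. Thus $m\ge2$, $\Lambda>0$, and the following hold.
\begin{itemize}
\item[(A)] The colour of a monochromatic allowed $k$-set belongs to $R$.
\item[(B)] If $k-1$ vertices of an allowed $k$-set have the same colour $i\in R$,
then so does the last vertex.
\end{itemize}
Minimality is not used in this subsection.

\begin{lemma}\label{lm:basic} The following hold for every $M$.
\begin{enumerate}
\item\label{it:free} All $P$-constructions are $\C F_M$-free.
\item\label{it:small} An $\C F_M$-free $k$-graph of order at most $M$ is
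contained in a $P$-construction on the same vertex set.
\item\label{it:hom} A $k$-graph with a homomorphism to an $\C F_M$-free
$k$-graph is $\C F_M$-free.
\end{enumerate}
\end{lemma}

\bpf We prove the first two parts by induction on the order. Let $F$ be a
subgraph, with at least one edge, of a $P$-construction with first partition
$V_1\cup\dots\cup V_m$. This partition colours $F$. Either the colouring is
non-constant on $V(F)$, or by~(A) the $k$-graph $F$ lies in the smaller
$P$-construction on some $V_i$ with $i\in R$. In both cases $F\notin\C F_M$.

A $k$-graph $G$ as in Part~\ref{it:small} either has no edges or has a
non-constant colouring, with classes $V_1,\dots,V_m$ say. In the latter case
apply induction to $G[V_i]$ for each $i\in R$.

For Part~\ref{it:hom}, take a subgraph $F$ with at least one edge and at most $M$
vertices. Its image under the homomorphism has a non-constant colouring, and this
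pulls back to a non-constant colouring of $F$.\epf

Thus $\ex(n,\C F_M)\ge p_n$, with equality when $n\le M$. Since $M$ is
arbitrary, $p_n/\binom nk$ is non-increasing. Hence the limit $\Lambda$ exists,
and $p_n\ge\Lambda\binom nk$.

\begin{lemma}\label{lm:degree} Let $M\ge k$, and let $G$ be an $\C F_M$-free
$k$-graph on a set $V$ of $n\ge1$ vertices.
\begin{enumerate}
\item\label{it:upper} We have $k!\,|G|/n^k\le p_M/\binom Mk$.
\item\label{it:mindeg} If $n\ge k$ and $|G|=\ex(n,\C F_M)$, then
$d(v,V)\ge\Lambda-k^2/n$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\bpf Choose $z_1,\dots,z_M\in V$ independently and uniformly. Let $H$ consist of
those $k$-subsets of $[M]$ that the map $a\mapsto z_a$ sends onto edges of $G$.
By Lemma~\ref{lm:basic}, $H$ is $\C F_M$-free and $|H|\le p_M$. The expectation
of $|H|$ is $\binom Mk k!\,|G|/n^k$, which proves Part~\ref{it:upper}.

In Part~\ref{it:mindeg} we have $|G|\ge\Lambda\binom nk$, so some vertex $w$ has
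degree at least $\Lambda\binom{n-1}{k-1}$. Given $v\ne w$, delete $v$ and then
add a clone of $w$. The new $k$-graph has a homomorphism to $G$, so it is
$\C F_M$-free and has at most $|G|$ edges. Therefore every vertex $v$ has degree
at least $\Lambda\binom{n-1}{k-1}-\binom{n-2}{k-2}$ in $G$. Multiplying by
$(k-1)!/n^{k-1}$ gives
$d(v,V)\ge\Lambda\big(1-\binom k2/n\big)-(k-1)/n\ge\Lambda-k^2/n$.\epf

\subsection{A Property of Minimal Patterns}

Minimality of $P$ enters the proof only through the next lemma.

\begin{lemma}\label{lm:gap} There is $\e\in(0,\Lambda)$ such that, whenever
$\B x\in\IS_m$ satisfies $\sigma(\B x)\le1-\Lambda+\e$ and
$f(\B x)\ge\Lambda-2\e$, we have
\[
 \lambda_{E_i\cap E_j}(\B x)<\Lambda-\e\qquad\mbox{for all distinct $i,j\in[m]$.}
\]
\end{lemma}

\bpf First note that
\begin{equation}\label{eq:max}
 f(\B x)\le\Lambda\qquad\mbox{for all $\B x\in\IS_m$.}
\end{equation}
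Indeed, if some $x_i$ equals $1$, then $\lambda_E(\B x)=0$ and this is clear.
Otherwise, take parts of sizes $x_in+O(1)$ and put largest $P$-constructions into
the recursive ones; the resulting $P$-construction has
$(f(\B x)+o(1))\binom nk$ edges. If $x_h=0$, then the same argument for $P-h$
gives $\lambda_E(\B x)\le\Lambda_{P-h}(1-\sigma(\B x))$. As
$\Lambda_{P-h}<\Lambda$, we obtain
\begin{equation}\label{eq:boundary}
 f(\B x)<\Lambda\qquad
 \mbox{if $\B x\in\IS_m$ has a zero entry and $\sigma(\B x)<1$.}
\end{equation}

Suppose that no $\e$ works. By compactness there are $\B x\in\IS_m$ and $i\ne j$
with $\sigma(\B x)\le1-\Lambda<1$, $f(\B x)\ge\Lambda$ and
$\lambda_{E_i\cap E_j}(\B x)\ge\Lambda$. By \eqref{eq:max} and
\eqref{eq:boundary}, $\B x$ maximises $f$ on $\IS_m$ and all its entries are
positive. So the partial derivatives of $f$ at $\B x$ are all equal. Since $f$ is
homogeneous of degree $k$, Euler's identity shows that their value is $k\Lambda$.
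Hence
\[
 \Lambda=\frac1k\,\frac{\partial f}{\partial x_i}(\B x)
 =\lambda_{E_i}(\B x)+\B 1_{i\in R}\,\Lambda x_i^{k-1}
 \ge\lambda_{E_i\cap E_j}(\B x)\ge\Lambda .
\]
Equality holds throughout. As the entries of $\B x$ are positive, this means that
$i\notin R$ and $E_i\subseteq E_j$. By symmetry, $j\notin R$ and $E_i=E_j$. But
then $\partial f/\partial x_i$ and $\partial f/\partial x_j$ are the same
polynomial, so replacing $(x_i,x_j)$ by $(0,x_i+x_j)$ changes neither $f$ nor
$\sigma$. The new vector contradicts~\eqref{eq:boundary}.\epf

\subsection{Key Lemmas}

We now fix the constants. Take $\e$ from Lemma~\ref{lm:gap}. Choose an integer
$s\ge4k^2/\e$ so large that
\begin{equation}\label{eq:s}
 (s+2k/\e)\,q<1/2,\qquad\mbox{where }q:=\exp\big(-\e^2s/(8k^2)\big).
\end{equation}
Put $\ell:=mk^2$, and choose $M$ with
\begin{equation}\label{eq:M}
 M\ge s^2+k\ell m^s\qquad\mbox{and}\qquad p_M\Big/\binom Mk\le\Lambda+\e .
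\end{equation}
For a $k$-graph $G$ on $V$ and a non-empty set $U\subseteq V$, define
\[
 N(U):=\{v\in V: d(v,U)\ge\Lambda-\e\}.
\]
Since $\e<\Lambda$, each vertex of $N(U)$ forms an edge with some $k-1$ vertices
of $U$.

\begin{lemma}\label{lm:force} Let $G$ be $\C F_M$-free, let $U\subseteq N(U)$,
and let $c$ be a non-constant colouring of $G[U]$. Then, for every
$v\in N(U)\setminus U$, at most one colouring of $G[U\cup\{v\}]$ extends $c$.
\end{lemma}

\bpf Let $U_i:=c^{-1}(i)$ and $x_i:=|U_i|/|U|$. We check that $\B x$ satisfies
the assumptions of Lemma~\ref{lm:gap}.

For each $i\in R$ there is a vertex $u\in U\setminus U_i$. By (B), it forms no
edge with $k-1$ vertices of $U_i$, so $\Lambda-\e\le d(u,U)\le1-x_i^{k-1}$. Hence
$\sigma(\B x)=\sum_{i\in R}x_i\cdot x_i^{k-1}\le1-\Lambda+\e$.

Next, every edge of $G[U]$ has its profile in $E$ or lies inside some $U_i$ with
$i\in R$. Applying Part~\ref{it:upper} of Lemma~\ref{lm:degree} to these
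$G[U_i]$ and using \eqref{eq:M}, we get
\[
 \Lambda-\e\le\frac{k!\,|G[U]|}{|U|^k}
 \le\lambda_E(\B x)+(\Lambda+\e)\,\sigma(\B x)\le f(\B x)+\e .
\]

Now suppose that $v$ can receive each of two colours $i\ne j$. Consider an edge
$X\cup\{v\}$ with $X\subseteq U$. It is allowed under both choices. It is
monochromatic under neither, for otherwise the other choice would violate (A) or
(B). So the profile of $X$ lies in $E_i\cap E_j$. Thus
$\Lambda-\e\le d(v,U)\le\lambda_{E_i\cap E_j}(\B x)$, contrary to
Lemma~\ref{lm:gap}.\epf

We will use the bounded differences inequality~\cite{McDiarmid} in the following
form. If $Z$ is a function of at most $s$ independent random variables, and
changing any one of them changes $Z$ by at most $b$, then
$\Pr(Z\le\mathbb EZ-\tau)\le\exp(-2\tau^2/(sb^2))$ for all $\tau>0$.

\begin{lemma}\label{lm:sample} Let $G$ be a $k$-graph on a set $V$ of $n\ge s^2$
vertices such that $d(v,V)\ge\Lambda-\e/2$ for all $v\in V$. Then some $s$-set
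$S\subseteq V$ satisfies $S\subseteq N(S)$ and $N(N(S))=V$.
\end{lemma}

\bpf Choose $y_0,y_1,\dots,y_s\in V$ independently and uniformly. For $v\in V$,
let $Z(v)$ be the proportion of tuples $(a_1,\dots,a_{k-1})\in[s]^{k-1}$ for
which $\{v,y_{a_1},\dots,y_{a_{k-1}}\}$ is an edge. Call $v$ \emph{bad} if
$Z(v)<\Lambda-\e$.

Fix $a\in\{0,\dots,s\}$ and condition on $y_a=v$. All but a proportion
$k^2/s\le\e/4$ of the tuples have distinct entries and avoid $a$. So the
conditional expectation of $Z(v)$ is at least $d(v,V)-\e/4\ge\Lambda-3\e/4$.
Changing one of the other variables changes $Z(v)$ by at most $k/s$. By the
bounded differences inequality, $y_a$ is bad with probability at most $q$.

For $a=0$ this says that the expected number of bad vertices is at most $qn$. By
Markov's inequality, there are more than $\e n/(2k)$ of them with probability at
most $2kq/\e$. One of $y_1,\dots,y_s$ is bad with probability at most $sq$, and
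two of them coincide with probability at most $\binom s2/n<1/2$. By
\eqref{eq:s}, some outcome avoids all three events. For this outcome let
$S:=\{y_1,\dots,y_s\}$. Then $Z(v)=d(v,S)$ for all $v$, so $U:=N(S)$ contains $S$
and misses at most $\e n/(2k)$ vertices.

Finally, $k-1$ independent uniform vertices of $V$ all lie in $U$ with
probability at least $1-\e/2$. Hence $d(v,U)\ge d(v,V)-\e/2\ge\Lambda-\e$ for all
$v\in V$, that is, $N(U)=V$.\epf

\begin{lemma}\label{lm:key} Let $G$ be an $\C F_M$-free $k$-graph on a set $V$ of
more than $M$ vertices such that $d(v,V)\ge\Lambda-\e/2$ for all $v\in V$. Then
$G$ has a non-constant colouring.
\end{lemma}

\bpf Take $S$ from Lemma~\ref{lm:sample} and put $U:=N(S)$. Thus $S\subseteq U$
and $N(U)=V$.

\begin{claim}\label{cl:seed} Some non-constant colouring $\phi$ of $G[S]$ extends
to a colouring of $G[S\cup Y]$ for every $Y\subseteq V$ with $|Y|\le\ell$.
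\end{claim}

\bcpf Suppose not. For each non-constant colouring $\phi$ of $G[S]$ pick a set
$Y_\phi$ of size at most $\ell$ for which the extension fails. For each vertex
$y$ of each $Y_\phi$ pick an edge consisting of $y$ and $k-1$ vertices of $U$.
Let $W$ be the union of $S$ and all these edges. Then
$|W|\le s+k\ell m^s\le M$. Also, $S$ spans an edge because $S\subseteq N(S)$.
Since $G$ is $\C F_M$-free, $G[W]$ has a non-constant colouring $c$.

As $W$ contains every $Y_\phi$, the restriction of $c$ to $S$ must be constant.
Its value $i$ belongs to $R$ by (A). Each vertex of $W\cap U$ forms an edge with
$k-1$ vertices of $S$, so it has colour $i$ by (B). Each remaining vertex of $W$
forms an edge with $k-1$ vertices of $W\cap U$, so it has colour $i$ as well.
Thus $c$ is constant, a contradiction.\ecpf

Fix $\phi$ as in the claim. By an \emph{extension} we mean a colouring of some
$G[W]$, where $W\supseteq S$, that agrees with $\phi$ on $S$. We define a map
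$\psi:V\to[m]$ in two rounds, starting with $\psi:=\phi$ on $S$.

Let $u\in U\setminus S$. By Claim~\ref{cl:seed} and Lemma~\ref{lm:force} (applied
to $S$), there is exactly one extension to $S\cup\{u\}$. Let $\psi(u)$ be the
colour that it gives to $u$. Then
\begin{equation}\label{eq:agree}
 \mbox{every extension agrees with $\psi$ on the vertices of $U$ in its domain.}
\end{equation}
For each edge $X\subseteq U$ there is an extension to $S\cup X$, so $X$ is
allowed under $\psi$. Thus $\psi$ is a non-constant colouring of $G[U]$.

Now let $v\in V\setminus U$. By Lemma~\ref{lm:force} (applied to $U$), at most
one colour of $v$ extends $\psi|_U$ to a colouring of $G[U\cup\{v\}]$. Let
$\psi(v)$ be this colour, or an arbitrary colour if there is none. For each
$i\ne\psi(v)$, pick an edge of $G[U\cup\{v\}]$ through $v$ that is not allowed
when $v$ has colour $i$. Let $Y_v$ be the union of these $m-1$ edges. For
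$v\in U$ put $Y_v:=\{v\}$. In both cases $v\in Y_v$ and $|Y_v|\le mk$, and by
\eqref{eq:agree} every extension whose domain contains $Y_v$ gives $v$ the colour
$\psi(v)$.

Finally, let $X$ be any edge of $G$. The set $Y:=\bigcup_{v\in X}Y_v$ has at most
$mk^2=\ell$ vertices, so there is an extension to $S\cup Y$. It agrees with
$\psi$ on $X$, and hence $X$ is allowed under $\psi$. So $\psi$ is a non-constant
colouring of $G$.\epf

\subsection{Proof of Theorem~\ref{th:main}: The Induction}

We show by induction on $n$ that $\C F:=\C F_M$ has the required properties. Let
$G$ be an $\C F_M$-free $k$-graph on $V=[n]$ with $\ex(n,\C F_M)$ edges. By
Lemma~\ref{lm:basic}, $|G|\ge p_n$. It is enough to prove that $G$ is a
$P$-construction, and we may assume that $G$ has an edge.

The $k$-graph $G$ has a non-constant colouring. For $n\le M$ this holds by the
definition of $\C F_M$. For $n>M$ it follows from Part~\ref{it:mindeg} of
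Lemma~\ref{lm:degree} and Lemma~\ref{lm:key}, because $k^2/n\le k^2/s\le\e/2$.
Let $V_1,\dots,V_m$ be the colour classes. Each has fewer than $n$ vertices, so
$|G[V_i]|\le p_{|V_i|}$ by induction (with $p_0=0$). Therefore
\[
 p_n\le|G|\le|\blow{E}{V_1,\dots,V_m}|+\sum_{i\in R}|G[V_i]|
 \le|\blow{E}{V_1,\dots,V_m}|+\sum_{i\in R}p_{|V_i|}\le p_n,
\]
where the last step uses the definition of $p_n$. So equality holds throughout.
This shows that $G$ is the union of the whole blow-up $\blow{E}{V_1,\dots,V_m}$
and the $k$-graphs $G[V_i]$ with $i\in R$, and that each of the latter has
$p_{|V_i|}$ edges. By induction they are $P$-constructions. Hence so is $G$.\qed

\section{Concluding Remarks}\label{conclusion}

The family obtained in~\cite{Pikhurko} is very large because of the removal
lemma. Our proof bounds $M$ explicitly in terms of the constant $\e$ of
Lemma~\ref{lm:gap}, which concerns only a few polynomials in $m$ variables.
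Indeed, apply Part~\ref{it:upper} of Lemma~\ref{lm:degree} to a largest
$P$-construction on $M$ vertices, with $M'\to\infty$ in place of $M$. This gives
$k!\,p_M/M^k\le\Lambda$, and so $p_M/\binom Mk\le\Lambda+k^2/M$. Thus the second
condition in \eqref{eq:M} follows from the first, and one can take
\[
 M=s^2+k^3m^{s+1}\qquad\mbox{with}\qquad s=O\big((k/\e)^2\log(k/\e)\big).
\]

The argument also gives the exact part of the main theorem of Liu and
Pikhurko~\cite{LP25}. There one has finitely many minimal patterns
$P_a=(m_a,E^a,R^a)$, and any of them may be used at each step of a construction.
Let $p_n$ and $\Lambda$ refer to these mixed constructions. If one of the
patterns produces all complete $k$-graphs, then we forbid nothing. Otherwise,
define a colouring to be an index $a$ together with a colouring with respect to
$P_a$, and require extensions to keep the index. Lemma~\ref{lm:gap} holds for
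each $P_a$ with this $\Lambda$: inequality \eqref{eq:max} is proved as before,
and \eqref{eq:boundary} needs only $\Lambda_{P_a-h}<\Lambda_{P_a}\le\Lambda$.
Take the smallest of the resulting values of $\e$, put $\ell:=k^2\max_am_a$, and
replace $m^s$ by $\sum_am_a^s$ in \eqref{eq:M} and in the proof of
Claim~\ref{cl:seed}. The rest of the proof is unchanged. We do not address the
stability statement that is also proved in~\cite{LP25}.

\end{document}
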